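# The sharp rate of convergence in the Hele-Shaw limit of the porous medium equation with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** As $m\to\infty$, solutions of $\partial_t\rho+\operatorname{div}(\rho b)=\Delta\rho^m$ converge to a Hele-Shaw flow with the constraint $\rho\le1$. The best known rate is $m^{-1/2}$, and the optimal rate has been an open problem. We prove that it is $(\log m)/m$ for Lipschitz drifts, in both the 2-Wasserstein distance and $\dot H^{-1}$, in every dimension. For strictly compressive drifts the optimal rate is $1/m$. For uniformly convex potentials the Wasserstein rate $1/m$ holds globally in time. No regularity of the initial density or of the free boundary is assumed.

## 1. Introduction

Consider the porous medium equation with drift in $\mathbb R^d$, $d\ge1$,
$$\partial_t\rho_m+\operatorname{div}(\rho_mb)=\Delta\rho_m^m,\qquad\rho_m(0)=\rho_0,\tag{1.1}$$
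and its Hele-Shaw (or incompressible) limit, with the same initial datum,
$$\partial_t\rho_\infty+\operatorname{div}(\rho_\infty b)=\Delta p,\qquad0\le\rho_\infty\le1,\quad p\ge0,\quad p(1-\rho_\infty)=0.\tag{1.2}$$
This limit links the soft and hard congestion models of tissue growth and crowd motion. We write $\mathcal W_1,\mathcal W_2$ for the Wasserstein distances.

### Previous results

- Alexander, Kim and Yao [AKY] proved the rate $m^{-1/24}$ in $\mathcal W_2$ for $b=-\nabla V$.
- David, Dębiec and Perthame [DDP] proved the rate $m^{-1/2}$ in $\dot H^{-1}$ for compactly supported data, allowing a linear growth term.
- David, Mészáros and Santambrogio [DMS] proved the rate $m^{-1/2}$ in $\mathcal W_2$ for confinement and interaction potentials with bounded Hessians. Their bound is global in time under uniform convexity. They asked whether it is sharp.
- Carrillo, Gwiazda and Skrzeczkowski [CGS] recovered the rate $m^{-1/2}$ for $b=0$ by another method.
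- Pinheiro and Santambrogio [PS] proved that *stationary states* converge at the exact rate $1/m$. They state that the sharp rate for non-stationary solutions remains open, both locally and globally in time.

### New results

We settle both the local and the global question. Throughout, $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ is measurable, $b(\cdot,0)$ is bounded, and
$$|b(t,x)-b(t,y)|\le L|x-y|.$$
Let $\mathcal K$ be the set of probability densities on $\mathbb R^d$ that are bounded by $1$ and have finite second moment. Weak solutions are defined in Section 3.

**Theorem 1.** *Let $\rho_0\in\mathcal K$, let $\rho_m,\rho_\infty$ be weak solutions of (1.1), (1.2), and set*
$$\mathrm{Err}_m=\sup_{0\le t\le T}\Big(\mathcal W_2(\rho_m(t),\rho_\infty(t))+\|\rho_m(t)-\rho_\infty(t)\|_{\dot H^{-1}}\Big).$$
*There are $C,m_0$, depending only on $d,L,T$, such that the following hold for $m\ge m_0$.*

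*(a) $\mathrm{Err}_m\le C(\log m)/m$.*

*(b) If $\operatorname{div}b\le-\lambda<0$, then $\mathrm{Err}_m\le C_\lambda/m$, where $C_\lambda$ depends only on $d,L,T,\lambda$.*

The next theorem is in the setting of [DMS].

**Theorem 2.** *Let $V,W\ge0$ have bounded Hessians, with $W$ even, $D^2V\ge\alpha I$ and $D^2W\ge\beta I$. Let $\rho_m$ be the gradient flow solution of*
$$\partial_t\rho_m=\Delta\rho_m^m+\operatorname{div}\big(\rho_m(\nabla V+\nabla W*\rho_m)\big),\qquad\rho_m(0)=\rho_0\in\mathcal K,$$
*and let $\rho_\infty$ be its limit as $m\to\infty$. For every $T$ and all large $m$,*
$$\sup_{0\le t\le T}\mathcal W_2(\rho_m(t),\rho_\infty(t))\le C_T\frac{\log m}m.$$
*If either $\alpha>0$ and $\alpha+\beta>0$, or $V=0$ and $\beta>0$, then for all large $m$*
$$\sup_{t\ge0}\mathcal W_2(\rho_m(t),\rho_\infty(t))\le\frac Cm.$$
*The constants do not depend on $\rho_0$.*

None of these rates can be improved. In particular, the stationary rate $1/m$ fails for general evolutions.

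**Theorem 3.** *Let $\rho_0$ be the indicator function of the centred ball of unit volume. Let $\mathrm{dist}$ be $\mathcal W_1$, $\mathcal W_2$ or the $\dot H^{-1}$ distance.*

*(a) If $b=0$, then $\liminf_m\frac m{\log m}\,\mathrm{dist}(\rho_m(t),\rho_\infty(t))>0$ for every $t>0$.*

*(b) If $b=-x$, then $\liminf_m\,m\sup_{t\le T}\mathrm{dist}(\rho_m(t),\rho_\infty(t))>0$ for every $T>0$.*

Theorem 4, in Section 7, extends the $H^{-1}$ estimate to models with growth and active motion.

### Method

We start from the uniqueness argument of Perthame, Quirós, Tang and Vauchelet [PQTV, §6], which adapts Hilbert's duality method as used in [PQV]. They collect all diffusive effects into one monotone potential. The difference $\sigma$ of two densities then solves a linear equation $\partial_t\sigma=\Delta q+\dots$, and the constitutive law enters through the sign relation $q\sigma\ge0$. The free boundary plays no role.

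We apply this to two *different* constitutive laws. Up to a negligible error, the sign relation survives wherever $|\sigma|\ge\varepsilon$, with $\varepsilon\simeq(\log m)/m$. The usual $H^{-1}$ energy estimate turns this into an error $\sqrt\varepsilon$. In Section 2 we construct a Lyapunov functional that gives the error $\varepsilon$. It is a rigorous version of
$$\|\sigma\|_{H^{-1}(D)}^2+\sup_{\omega\subset D}\Big(\|\varepsilon\|^2_{H^{-1}(\omega)}-\|\sigma\|^2_{H^{-1}(\omega)}\Big).$$
The resulting estimate is analogous to the Lipschitz continuity of finite-dimensional Skorokhod maps [DI]. The relaxation of sets $\omega$ to potentials is borrowed from shape optimization [BD]. Theorem 1(b) uses monotonicity in time, as does [PQTV], together with a Baiocchi transform [EJ] along the flow of $b$.

We will often use the Faber–Krahn inequality
$$\|v\|_2\le C_d\,|\{v\ne0\}|^{1/d}\|\nabla v\|_2,\qquad v\in H^1(\mathbb R^d).\tag{1.3}$$

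## 2. A linear stability estimate

Let $D\subset\mathbb R^d$ be measurable with $|D|<\infty$. Let $\mathcal V$ be a closed subspace of $H^1(\mathbb R^d)$ that is stable under $v\mapsto v_+$ and whose elements vanish a.e. outside $D$. On $\mathcal V$ consider forms
$$\mathcal E(v,v')=\int A\nabla v\cdot\nabla v'+a\,vv',$$
where $A(x)$ is symmetric, bounded and uniformly elliptic, and $a(x)\ge0$ is bounded. By (1.3), $\mathcal E$ is coercive. Write $\langle\cdot,\cdot\rangle$ for both the $L^2$ product and the duality pairing, and set
$$\|f\|_*=\sup\{\langle f,v\rangle:v\in\mathcal V,\ \mathcal E(v,v)\le1\}.$$

Fix $\varepsilon>0$ and put $r=\varepsilon\mathbf 1_D$. We call $q\in\mathcal V$ *admissible* for $\sigma\in L^2(D)$ if
$$q\sigma\ge0\quad\text{a.e. on }\{|\sigma|\ge\varepsilon\}.$$

**Lemma 2.1.** *To each form $\mathcal E$ one can associate a function $\Lambda=\Lambda_{\mathcal E}$ on $L^2(D)$ with the following properties.*

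*(i) $\|\sigma\|_*^2\le\Lambda(\sigma)\le\|\sigma\|_*^2+\|r\|_*^2$.*

*(ii) For every $\sigma$ there is $\psi\in\mathcal V$ with $\mathcal E(\psi,\psi)\le\|\sigma\|_*^2$ such that*
$$\Lambda(\sigma')\ge\Lambda(\sigma)+2\langle\sigma'-\sigma,\psi\rangle\quad\text{for all }\sigma'\in L^2(D),$$
*and $\mathcal E(\psi,q)\ge0$ for every $q$ admissible for $\sigma$.*

*(iii) If $e^{-\eta}\mathcal E\le\mathcal E'\le e^\eta\mathcal E$ as quadratic forms, then*
$$|\Lambda_{\mathcal E'}(\sigma)-\Lambda_{\mathcal E}(\sigma)|\le(e^\eta-1)\big(2\|\sigma\|_*^2+\|r\|_*^2\big).$$

**Proof.** *Step 1: Yosida approximation.* Fix $h>0$. Define $G,R:L^2(D)\to\mathcal V$ by
$$\mathcal E(Gf,v)=\langle f,v\rangle,\qquad\langle Rf,v\rangle+h\,\mathcal E(Rf,v)=\langle f,v\rangle\qquad(v\in\mathcal V).$$
Both are self-adjoint on $L^2(D)$. We have $\langle f,Gf\rangle=\|f\|_*^2$, and $\|R\|<1$ by coercivity. Testing with $(Rf)_-$ shows that $f\ge0$ implies $Rf\ge0$.

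Put $K=(I-R)/h$, a bounded positive definite operator. Since $R(Gf+hf)=Gf$, we have $K^{-1}=G+hI$. Moreover, for $v\in\mathcal V$,
$$\langle Kf,v\rangle=\mathcal E(Rf,v),\qquad\langle Kf,f\rangle=\mathcal E(Rf,Rf)+h^{-1}\|f-Rf\|_2^2.\tag{2.1}$$

For measurable $\theta:D\to[0,1]$, let $z=G_\theta f$ be the unique solution in $L^2(D)$ of
$$z=\theta\,(Rz+hf).$$
The operator $G_\theta=h\sum_{j\ge0}(\theta R)^j\theta$ is self-adjoint. Set $\kappa=(1-\theta)/(h\theta)$. Then $Kz+\kappa z=f$ on $\{\theta>0\}$, and $z=0$ on $\{\theta=0\}$. Hence
$$\langle f,G_\theta f\rangle=\max_{\zeta}\Big\{2\langle f,\zeta\rangle-\langle K\zeta,\zeta\rangle-\int_{\{\theta>0\}}\kappa\zeta^2\Big\},\tag{2.2}$$
where $\zeta\in L^2(D)$ vanishes on $\{\theta=0\}$. We also obtain
$$0\le G_\theta\le K^{-1},\qquad0\le\langle Kz,z\rangle\le\langle f,z\rangle.\tag{2.3}$$

*Step 2: the functional.* Define
$$\Lambda^h(\sigma)=\max_{0\le\theta\le1}\Big\{\langle\sigma,K^{-1}\sigma\rangle-\langle\sigma,G_\theta\sigma\rangle+\langle r,G_\theta r\rangle\Big\}.\tag{2.4}$$
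To see that the maximum is attained, let $\theta_j\to\theta$ weakly-$*$ in $L^\infty$. The functions $z_j=G_{\theta_j}f$ are bounded in $L^2$. If $z_j\rightharpoonup z$ along a subsequence, then $Rz_j\to Rz$ in $L^2_{\rm loc}$ by Rellich's theorem, so $z=\theta(Rz+hf)$. Thus $\theta\mapsto\langle f,G_\theta f\rangle$ is sequentially weakly-$*$ continuous, as required.

Taking $\theta=0$ for the lower bound and using (2.3) for the upper bound gives
$$\langle\sigma,K^{-1}\sigma\rangle\le\Lambda^h(\sigma)\le\langle\sigma,K^{-1}\sigma\rangle+\langle r,K^{-1}r\rangle.\tag{2.5}$$

Fix $\sigma$ and a maximizer $\theta$. Set
$$z=G_\theta\sigma,\qquad\tau=G_\theta r\ge0,\qquad\psi_h=K^{-1}\sigma-z.$$
Using the same $\theta$ for $\sigma'$, and the fact that $K^{-1}-G_\theta\ge0$, we get
$$\Lambda^h(\sigma')\ge\Lambda^h(\sigma)+2\langle\sigma'-\sigma,\psi_h\rangle.\tag{2.6}$$
By (2.3),
$$\langle K\psi_h,\psi_h\rangle=\langle\sigma,K^{-1}\sigma\rangle-2\langle\sigma,z\rangle+\langle Kz,z\rangle\le\|\sigma\|_*^2+h\|\sigma\|_2^2.\tag{2.7}$$

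*Step 3: the optimality condition.* Put
$$Z=Rz+h\sigma,\qquad Y=R\tau+hr>0,$$
so that $z=\theta Z$ and $\tau=\theta Y$. Under a variation $\dot\theta$ we have $\dot z=(I-\theta R)^{-1}(\dot\theta Z)$. Since $(I-R\theta)Z=h\sigma$, it follows that $\langle\sigma,\dot z\rangle=h^{-1}\int\dot\theta Z^2$. The same computation applies to $\tau$. Maximality therefore gives
$$\int_D(\theta'-\theta)(Y^2-Z^2)\le0\qquad\text{for all }0\le\theta'\le1.$$
So $\theta=0$ a.e. on $\{|Z|>Y\}$, and $\theta=1$ a.e. on $\{|Z|<Y\}$.

The first fact gives $|z|\le\tau$ a.e. in $D$. Since $R$ preserves positivity, $|Rz|\le R\tau$. By the second fact, $|Z|\ge Y>0$ on $\{\theta<1\}$. On that set we conclude that
$$h\sigma\operatorname{sign}Z=|Z|-(\operatorname{sign}Z)Rz\ge Y-R\tau=h\varepsilon.$$
Thus on $\{\theta<1\}$ we have $|\sigma|\ge\varepsilon$, and $\sigma$ has the sign of $Z$. Any admissible $q$ therefore satisfies $qZ\ge0$ there. Since $K\psi_h=\sigma-Kz=(1-\theta)Z/h$, (2.1) yields
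$$\mathcal E(R\psi_h,q)=\frac1h\int(1-\theta)Zq\ge0.\tag{2.8}$$

*Step 4: the limit.* Define $\Lambda=\limsup_{h\to0}\Lambda^h$. Then (i) follows from (2.5).

Given $\sigma$, choose a sequence $h\to0$ along which $\Lambda^h(\sigma)\to\Lambda(\sigma)$. By (2.1) and (2.7), along a subsequence, $R\psi_h\rightharpoonup\psi$ in $\mathcal V$ and $\psi_h-R\psi_h\to0$ in $L^2$, with $\mathcal E(\psi,\psi)\le\|\sigma\|_*^2$. Passing to the limit in (2.6) and (2.8) proves (ii).

In (iii), the two Green operators satisfy $e^{-\eta}G\le G'\le e^\eta G$. The same comparison holds for $K^{-1}=G+hI$, hence for $K$, and then for $G_\theta$ by (2.2). So each of the three quadratic forms in (2.4) changes by a factor in $[e^{-\eta},e^\eta]$. Use (2.3) and let $h\to0$. ∎

**Proposition 2.2.** *Let $\mathcal E_t$, $0\le t\le T$, be forms as above, with dual norms $\|\cdot\|_{*,t}$ and with $\mathcal E_t\le e^{M|t-s|}\mathcal E_s$ for all $s,t$. Let $\sigma(t)\in L^2(D)$ define an absolutely continuous curve in $\mathcal V^*$ with $\sigma(0)=0$. Suppose that for a.e. $t$*
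$$\langle\sigma'(t),v\rangle=-\mathcal E_t(q(t),v)+\langle f(t),v\rangle\qquad(v\in\mathcal V),$$
*where $q(t)$ is admissible for $\sigma(t)$ and $\|f(t)\|_{*,t}\le M\|\sigma(t)\|_{*,t}+k(t)$, with $k\in L^2(0,T)$. Then*
$$\sup_{t\le T}\|\sigma(t)\|_{*,t}\le C(M,T)\big(\varepsilon\|\mathbf 1_D\|_{*,0}+\|k\|_{L^2(0,T)}\big).$$

**Proof.** Write $\Lambda_t=\Lambda_{\mathcal E_t}$ and $\ell(t)=\Lambda_t(\sigma(t))$. By (ii), $\Lambda_t$ is Lipschitz for $\|\cdot\|_{*,t}$ on sets bounded in that norm. Together with (iii), this shows that $\ell$ is absolutely continuous.

Let $t$ be a time at which $\ell$ and $\sigma$ are differentiable and the hypotheses hold. Take $\psi$ from (ii) for $\mathcal E_t$ and $\sigma(t)$. For $s<t$,
$$\ell(t)-\ell(s)\le2\langle\sigma(t)-\sigma(s),\psi\rangle+\Lambda_t(\sigma(s))-\Lambda_s(\sigma(s)).$$
Divide by $t-s$ and let $s\uparrow t$. Since $\mathcal E_t(q,\psi)\ge0$, we obtain
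$$\ell'\le2\|f\|_{*,t}\|\sigma\|_{*,t}+M\big(2\|\sigma\|_{*,t}^2+\|r\|_{*,t}^2\big)\le C\ell+k^2+C\|r\|_{*,0}^2.$$
As $\ell(0)\le\|r\|_{*,0}^2$, Gronwall's lemma and (i) conclude the proof. ∎

## 3. Weak solutions

### 3.1 Setting

We treat the equation
$$\partial_t\rho+\operatorname{div}(\rho b)=\Delta(u+\nu\rho)+g\rho-\gamma_mu,\qquad u\in P(\rho),\tag{3.1}$$
in $(0,T)\times\Omega$, in two cases.

- **Whole space:** $\Omega=\mathbb R^d$, $\nu=g=\gamma_m=0$ and $\rho_0\in\mathcal K$.
- **Bounded case** (used only in Section 7): $\Omega$ is a bounded open set that the flow of $b$ maps onto itself, $0\le\rho_0\le1$, $0\le\nu\le1$, and $g$ is bounded and Lipschitz in $x$, uniformly in $t$. Here $\gamma_m=\gamma m/(m-1)$ and $\gamma_\infty=\gamma$, for a constant $\gamma\ge0$.

Set
$$\delta=m^{-2},\qquad\rho_*=\delta^{1/m}\ge1-\frac{2\log m}m.$$
The law $P$ is one of
$$P_m(s)=s^m,\qquad\tilde P_m(s)=(s^m-\delta)_+,$$
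or the graph $P_\infty$ given by $P_\infty(s)=\{0\}$ for $0\le s<1$ and $P_\infty(1)=[0,\infty)$.

A *weak solution* is a pair $(\rho,u)$ of bounded nonnegative functions, with $\rho\in L^\infty(0,T;L^1)$ and $u,\nu\rho\in L^2(0,T;H_0^1(\Omega))$, satisfying $u\in P(\rho)$ a.e. and solving (3.1) in distributions with initial datum $\rho_0$. In the whole space, $u$ is bounded by a multiple of $\rho$, and testing with cutoffs shows that mass is conserved.

In the whole space, constants $c,C$ and the threshold for "large $m$" depend only on $d,L,T$. In the bounded case they may also depend on $\Omega,g,\gamma$. We always take $m$ large.

Existence for finite $m$ is classical (cf. [AL, V]). One smooths the data and makes $P$ uniformly increasing. The maximum principle and the energy estimate bound the approximations in the above class. The densities are then compact in $C([0,T];H^{-1}_{\rm loc})$, so the product $\rho u$ passes to the limit, and Minty's argument gives $u=P(\rho)$. For $m=\infty$, see the remark after Lemma 3.2.

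### 3.2 Lagrangian coordinates

Let $X_t$ be the flow of $b$, which is bi-Lipschitz. Write $\hat f(t,y)=f(t,X_t(y))$ and
$$J=\det DX_t,\qquad A=J\,(DX_t)^{-1}(DX_t)^{-\mathsf T},\qquad n=J\hat\rho.$$
Then $\partial_tJ=J\,\widehat{\operatorname{div}b}$, and $J^{\pm1},A^{\pm1},\partial_tJ,\partial_tA$ are bounded by $C$. Using the Lipschitz test functions $\varphi(t,X_t^{-1}(x))$ in (3.1) gives
$$\partial_tn=\operatorname{div}\big(A\nabla(\hat u+\nu\hat\rho)\big)+\hat gn-\gamma_mJ\hat u.\tag{3.2}$$
Thus $n\in H^1(0,T;H^{-1})$. We use the representative that is weakly continuous in $L^2$, so that $\rho(t)$ is defined for every $t$.

The next lemma is a variant of the chain rule of [AL].

**Lemma 3.1.** *Let $B\in C^1([0,\infty))$ be convex, and let $\zeta\ge0$ satisfy $B'(\hat\rho)\zeta\in L^2(0,T;H^1_0)$. Assume either that $\zeta=1$ and $B(0)=0$, or that $\zeta,\partial_t\zeta$ are bounded and $\zeta(t)$ vanishes outside a fixed set of finite measure. Then $H=\int JB(\hat\rho)\zeta$ satisfies*
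$$H'\le\langle\partial_tn,B'(\hat\rho)\zeta\rangle+\int\partial_tJ\,\big(B(\hat\rho)-\hat\rho B'(\hat\rho)\big)\zeta+\int JB(\hat\rho)\,\partial_t\zeta$$
*weakly on $[0,T)$, with initial value $\int B(\rho_0)\zeta(0)$.*

**Proof.** Extend $n,J$ to negative times by their initial values. The function $(n,J)\mapsto JB(n/J)$ is convex. With $\partial^hf=(f(t)-f(t-h))/h$, this gives
$$\partial^h\big(JB(\hat\rho)\big)\le B'(\hat\rho)\,\partial^hn+\big(B(\hat\rho)-\hat\rho B'(\hat\rho)\big)\,\partial^hJ.$$
Multiply by $\chi(t)\zeta$, where $0\le\chi\in C_c^1([0,T))$, and integrate. On the left, move the difference quotient onto $\chi\zeta$. Then let $h\downarrow0$, using $\partial^hn\to\partial_tn$ in $L^2(0,T;H^{-1})$. ∎

### 3.3 A priori estimates

**Lemma 3.2.** *Let $(\rho,u)$ be a weak solution with $P=P_m$ or $P=\tilde P_m$. Then $\rho\le1+C/m$, and for every $a>0$,*
$$\iint_{\{u<a\}}|\nabla u|^2\le Ca,\qquad\iint_{\{0<u<a\}}\frac{|\nabla u|^2}\rho\le Ca^{1-1/m}.\tag{3.3}$$

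**Proof.** Let $\eta$ be Lipschitz and nondecreasing with $\eta(0)=0$, and let $B(s)=\int_0^s\eta\circ P$. Then $0\le sB'-B\le sB'$ and $\nu\nabla\rho\cdot\nabla\eta(u)\ge0$. Lemma 3.1 with $\zeta=1$ gives, in the original variables,
$$\frac d{dt}\int B(\rho)+\int\nabla u\cdot\nabla\eta(u)\le C\int\rho\,\eta(u).\tag{3.4}$$

For $k\ge1$, choose $\eta$ so that $\eta(u)=(\rho-k)_+$. Put
$$N=\|\rho\|_\infty,\qquad\mu_k=\operatorname*{ess\,sup}_t|\{\rho(t)>k\}|\le C,\qquad y(t)=\int(\rho-k)_+^2.$$
We may assume $\mu_k>0$. Since $P'\ge m$ on $[1,\infty)$, (3.4) and (1.3) give
$$y'+cm\,\mu_k^{-2/d}y\le CN\mu_k^{1/2}y^{1/2},\qquad y(0)=0.$$
Young's inequality and Gronwall's lemma yield $y\le CN^2m^{-2}\mu_k^{1+4/d}$. Hence
$$(k'-k)^2\mu_{k'}\le CN^2m^{-2}\mu_k^{1+4/d}\qquad(k'>k\ge1).$$
By Stampacchia's iteration lemma, $\mu_k=0$ for $k=1+CN/m$. So $N\le1+CN/m$, which gives the first claim for large $m$.

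Next take $\eta(u)=\min(u,a)$ in (3.4). Since $B(\rho_0)\le a\rho_0$, we obtain the first bound in (3.3). The second follows by summing over the sets $\{2^{-j-1}a\le u<2^{-j}a\}$ and using $\rho\ge u^{1/m}$. ∎

*Remark.* By the lemma, $u_m=\rho_m^m$ is bounded in $L^\infty\cap L^2(0,T;H^1)$ uniformly in $m$, and $|u_m(1-\rho_m)|\le C/m$. The compactness argument of §3.1 shows that $(\rho_m,u_m)$ has weak limit points, and that each is a weak solution with $P=P_\infty$. We prove Theorem 1 for an arbitrary such solution. It follows that $\rho_\infty$, and hence $p$, is unique.

Put $\varepsilon_m=3(\log m)/m$. The following sign relation connects the problem to Section 2. If $0\le s\le1+C/m$ and $p\in P_\infty(s')$, then
$$|s-s'|\ge\varepsilon_m\quad\Longrightarrow\quad(s-s')\big(\tilde P_m(s)-p\big)\ge0.\tag{3.5}$$
Indeed, if $s-s'\ge\varepsilon_m$, then $s'<1$ and $p=0$. If $s-s'\le-\varepsilon_m$, then $s\le\rho_*$ and $\tilde P_m(s)=0$.

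### 3.4 Two lemmas in the whole space

The first lemma says that a trajectory which has carried pressure stays away from vacuum.

**Lemma 3.3.** *Let $(\rho,u)$ be a weak solution with $\rho\ge a>0$ a.e. on $\{u>0\}$. Suppose that $\operatorname{div}b\le\mu$, where $\mu\ge0$. Then, for every $t$,*
$$\hat\rho(t)\ge ae^{-\mu t}\quad\text{a.e. on }\Big\{\int_0^t\hat u\,ds>0\Big\}.$$

**Proof.** Fix $s$. For $t\ge s$ put
$$f(t)=e^{-\mu(t-s)}J(t)\min(\hat\rho(s),a)-n(t).$$
Then $f(s)\le0$, and $f(t)\le0$ on $\{\hat u(t)>0\}$ for a.e. $t$. Since $e^{-\mu t}J$ is nonincreasing, (3.2) gives
$$\langle f',\varphi\rangle\le\int A\nabla\hat u\cdot\nabla\varphi\qquad(0\le\varphi\in H^1).$$
Define
$$\ell(t)=\max_{0\le\varphi\in H^1}\Big\{2\langle f(t),\varphi\rangle-\int\big(A(t)\nabla\varphi\cdot\nabla\varphi+\varphi^2\big)\Big\}\ge0.$$
This vanishes exactly when $f(t)\le0$. The maximum is locally Lipschitz in $f\in H^{-1}$, and it changes by a factor at most $e^{C|t-t'|}$ when $A(t)$ is replaced by $A(t')$. So $\ell$ is absolutely continuous. Taking left difference quotients, we find for a.e. $t$
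$$\ell'\le C\ell+2\int A\nabla\hat u\cdot\nabla\varphi,$$
where $\varphi$ is the maximizer at time $t$.

For $\eta>0$ let $\xi=\min(\varphi,\eta\hat u)$. The direction $-\xi$ is feasible at $\varphi$, so
$$\int A\nabla\varphi\cdot\nabla\xi\le\int(f-\varphi)\xi\le0.$$
Hence $\int_{\{\varphi>\eta\hat u\}}A\nabla\varphi\cdot\nabla\hat u\le0$. Letting $\eta\downarrow0$ gives $\int A\nabla\varphi\cdot\nabla\hat u\le0$.

Therefore $\ell'\le C\ell$, and $\ell\equiv0$. This means that
$$\hat\rho(t)\ge e^{-\mu(t-s)}\min(\hat\rho(s),a)\qquad(s\le t).$$
So, for a.e. $s<t$, $\hat u(s)$ vanishes a.e. on $\{\hat\rho(t)<ae^{-\mu t}\}$. ∎

The second lemma is a standard consequence of displacement convexity; compare [CGS, Theorem 1.2].

**Lemma 3.4.** *Let $P=P_m$ or $\tilde P_m$. Let $\rho_1,\rho_2$ be narrowly continuous curves of probability densities starting from $\rho_0\in\mathcal K$ and solving*
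$$\partial_t\rho_i+\operatorname{div}\big(\rho_i(b+\xi_i)\big)=\Delta P(\rho_i).$$
*Assume that $P(\rho_i)\in L^1(0,T;W^{1,1}_{\rm loc})$ and that $\xi_i$ and $\nabla P(\rho_i)/\rho_i$ belong to $L^2(\rho_i\,dx\,dt)$. Then*
$$\mathcal W_2(\rho_1(t),\rho_2(t))\le e^{Lt}\int_0^t\big(\|\xi_1\|_{L^2(\rho_1)}+\|\xi_2\|_{L^2(\rho_2)}\big)\,ds.$$

**Proof.** Let $v_i=b+\xi_i-\nabla P(\rho_i)/\rho_i$. Since $b$ grows at most linearly, second moments stay bounded. By [AGS, Theorems 8.3.1 and 8.4.7], the curves are absolutely continuous in $\mathcal W_2$, and for a.e. $t$
$$\frac12\frac d{dt}\mathcal W_2^2=\int(x-y)\cdot\big(v_1(x)-v_2(y)\big)\,d\pi_t,$$
where $\pi_t$ is the optimal plan.

Since $P(s)/s$ is nondecreasing, the internal energy with pressure $P$ satisfies McCann's condition and is displacement convex. The field $\nabla P(\rho)/\rho$ belongs to its subdifferential [AGS, Theorem 10.4.6]. By monotonicity of the subdifferential, the pressure terms make a nonpositive contribution. The remaining terms are at most $L\mathcal W_2^2+\mathcal W_2\sum_i\|\xi_i\|_{L^2(\rho_i)}$. Gronwall's lemma concludes. ∎

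By (3.3), the lemma applies to weak solutions. In particular, they are unique for finite $m$.

## 4. Proof of Theorem 1

Let $(\rho,u)$ be the weak solution with law $\tilde P_m$ and datum $\rho_0$. We compare it first with $(\rho_\infty,p)$ and then with $\rho_m$.

### Step 1: the flux

Define
$$\sigma=J(\hat\rho-\hat\rho_\infty),\qquad q=\hat u-\hat p,\qquad w(t)=\int_0^tq\,ds,\qquad F(t)=\int_0^tA\nabla q\,ds.$$
By (3.2) and an integration by parts in time,
$$\sigma=\operatorname{div}F,\qquad F(t)=A(t)\nabla w(t)-\int_0^t\partial_sA\,\nabla w\,ds.\tag{4.1}$$
Testing with $w(t)$ gives
$$c\|\nabla w(t)\|_2^2\le-\int\sigma(t)w(t)+C\|\nabla w(t)\|_2\int_0^t\|\nabla w\|_2\,ds.\tag{4.2}$$

Let $D_t=\{\int_0^t(\hat u+\hat p)\,ds>0\}$ and $D=D_T$. For a.e. $s<t$, both $q(s)$ and $\nabla q(s)$ vanish a.e. outside $D_t$. Hence so do $w(t)$ and $F(t)$.

We have $\rho\ge\rho_*\ge1/2$ on $\{u>0\}$, and $\rho_\infty=1$ on $\{p>0\}$. Lemma 3.3 with $\mu=dL$ gives
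$$\max\big(\hat\rho(t),\hat\rho_\infty(t)\big)\ge c\quad\text{a.e. on }D_t.\tag{4.3}$$
By conservation of mass, $|D|\le C$.

### Step 2: general drifts

Apply Proposition 2.2 with
$$\mathcal V=\{v\in H^1(\mathbb R^d):v=0\text{ a.e. outside }D\},\qquad\mathcal E_t(v,v')=\int A(t)\nabla v\cdot\nabla v',$$
$f=0$ and $\varepsilon=e^{dLT}\varepsilon_m$. Since $J\le e^{dLT}$, Lemma 3.2 and (3.5) show that $q(t)$ is admissible for $\sigma(t)|_D$. By (1.3), $\|\mathbf 1_D\|_{*,0}\le C$. Therefore $\|\sigma(t)\|_{*,t}\le C\varepsilon_m$.

As $w(t)\in\mathcal V$, we get $|\int\sigma w|\le C\varepsilon_m\|\nabla w\|_2$. Now (4.2) and Gronwall's lemma give $\|\nabla w(t)\|_2\le C\varepsilon_m$. By (4.1),
$$\sup_{t\le T}\|F(t)\|_2\le C\frac{\log m}m.\tag{4.4}$$

### Step 3: strictly compressive drifts

Assume $\operatorname{div}b\le-\lambda$. In this step constants may depend on $\lambda$. We show that
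$$\sup_{t\le T}\|F(t)\|_2\le\frac Cm.\tag{4.5}$$

Lemma 3.3 with $\mu=0$ gives
$$\hat\rho\ge\rho_*\ \text{ on }\{w>0\},\qquad\hat\rho_\infty=1\ \text{ on }\{w<0\}.\tag{4.6}$$
Set $\phi=w_+$ and $Y(t)=\frac1m+\max_{s\le t}\|\nabla w(s)\|_2$. By (1.3), $\|w(t)\|_1\le CY(t)$. We claim the Hardy-type inequality
$$\int J\hat\rho^{\,1-m}\phi^2\le CY(t)^2\quad\text{for a.e. }t,\tag{4.7}$$
where the integral is over $\{\phi>0\}$.

Apply Lemma 3.1 with $\zeta=\phi^2$ and
$$B(s)=\int_s^\infty\max(\xi,\rho_*)^{-m}\,d\xi.$$
This function is convex and $C^1$, and $B'(\hat\rho)=-1/U$ with $U=\hat u+\delta$. The hypotheses of the lemma hold because $w$ and $\partial_tw$ are bounded, $w\in L^\infty(0,T;H^1)$, and $w=0$ outside $D$. On $\{\phi>0\}$, (4.6) gives
$$B(\hat\rho)=\frac{\hat\rho^{\,1-m}}{m-1},\qquad B(\hat\rho)-\hat\rho B'(\hat\rho)=mB(\hat\rho).$$

Let $H=\int JB(\hat\rho)\phi^2$. We estimate the three terms in Lemma 3.1. For the first, completing the square as in Picone's inequality gives
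$$\Big\langle\partial_tn,-\frac{\phi^2}U\Big\rangle=\int\Big(\frac{2\phi}UA\nabla U\cdot\nabla\phi-\frac{\phi^2}{U^2}A\nabla U\cdot\nabla U\Big)\le\int A\nabla\phi\cdot\nabla\phi\le CY^2.$$
The second is at most $-\lambda mH$, because $\partial_tJ\le-\lambda J$. For the third, $\partial_t\phi^2=2\phi q\le2\phi\hat\rho^{\,m}$, so
$$\int JB(\hat\rho)\,\partial_t\phi^2\le\frac2{m-1}\int J\hat\rho\,\phi\le\frac CmY\le CY^2.$$
Thus $H'+\lambda mH\le CY^2$ and $H(0)=0$. Since $Y$ is nondecreasing, $H\le CY^2/m$. This is (4.7).

We now bound $-\int\sigma w=\int J(\hat\rho_\infty-\hat\rho)w$. On $\{w<0\}$, (4.6) and Lemma 3.2 give $(\hat\rho_\infty-\hat\rho)w\le C|w|/m$. On $\{w>0\}$,
$$\hat\rho_\infty-\hat\rho\le-\log\hat\rho=\frac2{m-1}\log\hat\rho^{\,(1-m)/2}\le\frac2{m-1}\,\hat\rho^{\,(1-m)/2}.$$
By Cauchy–Schwarz, (4.7) and $|D|\le C$, we conclude that $-\int\sigma w\le CY/m$ for a.e. $t$. Inserting this in (4.2) gives
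$$\|\nabla w(t)\|_2^2\le CY(t)\Big(\frac1m+\int_0^tY\,ds\Big).$$
Both sides are continuous and the right side is nondecreasing. Hence $Y(t)\le C/m+C\int_0^tY$, and so $Y\le C/m$. With (4.1), this proves (4.5).

### Step 4: from the flux to the distances

Fix $t$ and let $\mathbf F=(J^{-1}DX_t\,F(t))\circ X_t^{-1}$. A change of variables gives
$$\rho(t)-\rho_\infty(t)=\operatorname{div}\mathbf F,\qquad\|\mathbf F\|_2\le C\|F(t)\|_2.$$
This bounds the $\dot H^{-1}$ distance.

For $0\le s\le1$ put $\rho^{(s)}=(1-s)\rho(t)+s\rho_\infty(t)$. Then $\partial_s\rho^{(s)}+\operatorname{div}\mathbf F=0$. The field $\mathbf F$ vanishes outside $X_t(D_t)$, and on that set (4.3) gives $\rho^{(s)}\ge c\min(s,1-s)$. By the Benamou–Brenier inequality [AGS, Theorem 8.3.1],
$$\mathcal W_2(\rho(t),\rho_\infty(t))\le\int_0^1\Big(\int\frac{|\mathbf F|^2}{\rho^{(s)}}\Big)^{1/2}ds\le C\|\mathbf F\|_2\int_0^1\frac{ds}{\sqrt{\min(s,1-s)}}\le C\|F(t)\|_2.$$
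So (4.4) and (4.5) give both assertions of the theorem with $\rho$ in place of $\rho_m$.

### Step 5: removing the truncation

Write $\rho_m^m=\tilde P_m(\rho_m)+e$, where $e=\min(\rho_m^m,\delta)$. By (3.3) with $a=\delta$, and since $\delta^{1-1/m}\le2\delta$,
$$\iint|\nabla e|^2+\iint\frac{|\nabla e|^2}{\rho_m}\le\frac C{m^2}.\tag{4.8}$$
The density $\rho_m$ solves the equation with law $\tilde P_m$ and drift $b-\nabla e/\rho_m$. Lemma 3.4 therefore gives $\mathcal W_2(\rho_m(t),\rho(t))\le C/m$.

For the $\dot H^{-1}$ distance, put
$$q_1=\tilde P_m(\hat\rho_m)-\tilde P_m(\hat\rho),\qquad F_1=\int_0^tA\nabla(q_1+\hat e)\,ds.$$
Then $\operatorname{div}F_1=J(\hat\rho_m-\hat\rho)$, so $q_1\operatorname{div}F_1\ge0$. Hence
$$\frac d{dt}\int A^{-1}F_1\cdot F_1\le C\|F_1\|_2^2+2\int F_1\cdot\nabla(q_1+\hat e)\le C\|F_1\|_2^2+C\|\nabla e\|_2^2.$$
By (4.8) and Gronwall's lemma, $\|F_1(t)\|_2\le C/m$. As in Step 4, this gives $\|\rho_m(t)-\rho(t)\|_{\dot H^{-1}}\le C/m$.

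The triangle inequality completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We use the following standard facts about the gradient flow semigroup $S_m(t)$; see [AGS, §11.2] and [CMV].

- Trajectories starting in $\mathcal K$ solve the equation and have the integrability required in Lemma 3.4.
- $S_m(t)$ is $\mathcal W_2$-Lipschitz, with a constant independent of $m$.
- If $\alpha>0$ and $\alpha+\beta>0$, it contracts $\mathcal W_2$ by the factor $e^{-\omega t}$, where $\omega=\min(\alpha,\alpha+\beta)$.
- If $V=0$ and $\beta>0$, it preserves the centre of mass. Between measures with the same centre it contracts $\mathcal W_2$ by $e^{-\omega t}$, where $\omega=\beta$.

**Finite time.** The drifts $b_k=-\nabla V-\nabla W*\rho_k$ have Lipschitz constant at most $L=\|D^2V\|_\infty+\|D^2W\|_\infty$. Under either convexity hypothesis, $\operatorname{div}b_k\le-d\omega$. Put $a_m=1/m$ under these hypotheses, and $a_m=(\log m)/m$ otherwise.

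By Lemma 3.4, $\rho_k$ is the weak solution of (1.1) with exponent $k$ and the given drift $b_k$. Let $\rho_{m,k}$ be the weak solution with exponent $m$ and the same drift. Theorem 1 compares both with one solution of (1.2), so
$$\mathcal W_2(\rho_{m,k}(t),\rho_k(t))\le C(a_m+a_k).$$
Since $\|b_m-b_k\|_\infty\le L\,\mathcal W_2(\rho_m,\rho_k)$, Lemma 3.4 gives
$$\mathcal W_2(\rho_m(t),\rho_{m,k}(t))\le C\int_0^t\mathcal W_2(\rho_m,\rho_k)\,ds.$$
By Gronwall's lemma, $\mathcal W_2(\rho_m(t),\rho_k(t))\le C_T(a_m+a_k)$ on $[0,T]$. Thus $S_\infty(t)\rho_0=\lim_kS_k(t)\rho_0$ exists, and
$$\sup_{\rho_0\in\mathcal K}\ \sup_{t\le T}\ \mathcal W_2\big(S_m(t)\rho_0,S_\infty(t)\rho_0\big)\le C_Ta_m.\tag{5.1}$$
This limit is the one identified in [DMS] as the solution of the constrained problem.

**All times.** By Lemma 3.2, $S_\infty(t)$ maps $\mathcal K$ into itself. It inherits the semigroup property from $S_m$, and it preserves the centre of mass when $V=0$.

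Let $E(t)=\mathcal W_2(\rho_m(t),\rho_\infty(t))$. For an integer $j\ge0$ and $s\in[0,1]$, compare both solutions at time $j+s$ with $S_m(s)\rho_\infty(j)$. Contractivity and (5.1) with $T=1$ give
$$E(j+s)\le e^{-\omega s}E(j)+\frac{C_1}m.$$
Since $E(0)=0$, iteration gives $E(t)\le2C_1(1-e^{-\omega})^{-1}/m$ for all $t\ge0$. ∎

## 6. Proof of Theorem 3

Let $\mathbb B$ be the centred ball of unit volume and $r_0$ its radius. For each of the three distances and each $\varphi\in C_c^\infty(\mathbb B)$,
$$\int\varphi\,(\rho_\infty-\rho_m)\le C_\varphi\,\mathrm{dist}(\rho_m,\rho_\infty).\tag{6.1}$$

**(a)** Here $\rho_\infty=\mathbf 1_{\mathbb B}$ and $p=0$. Let $a=(d(m-1)+2)^{-1}$ and $s=1+t/a$. The Barenblatt solution $\bar\rho$ defined by
$$\frac m{m-1}\,\bar\rho^{\,m-1}=\frac1{2s}\Big((r_0^2+4)s^{2a}-|x|^2\Big)_+$$
satisfies $\bar\rho(0)\ge\mathbf 1_{\mathbb B}$ for $m\ge2$. Since $2a-1=-d(m-1)a$, the comparison principle [V] gives, for fixed $t>0$,
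$$\rho_m(t)\le(r_0^2+4)^{1/(m-1)}(1+t/a)^{-da}=1-(1+o(1))\frac{\log m}m.$$
Apply (6.1) with any nonzero $\varphi\ge0$.

**(b)** We adapt the test function argument used in [PS] for stationary states. Here $\rho_\infty=\mathbf 1_{\mathbb B}$ and $p=\frac12(r_0^2-|x|^2)_+$. By the remark after Lemma 3.2, $\rho_m^m\rightharpoonup p$.

Choose a nonzero $\varphi\ge0$ in $C_c^\infty(\mathbb B)$, supported where $p\le1/2$. Bernoulli's inequality $m(1-\rho_m)\ge1-\rho_m^m$ gives
$$\liminf_{m\to\infty}\ m\int_0^T\!\!\int\varphi\,(1-\rho_m)\ge\int_0^T\!\!\int\varphi\,(1-p)\ge\frac T2\int\varphi.$$
Conclude by (6.1). ∎

Example (b) corresponds to $V=|x|^2/2$ and $W=0$. It therefore also shows that the global rate in Theorem 2 is optimal.

## 7. Growth and active motion

In the bounded case of §3.1, equation (3.1) with $P=P_m$ reads
$$\partial_t\rho_m+\operatorname{div}(\rho_mb)-\operatorname{div}(\rho_m\nabla p_m)-\nu\Delta\rho_m=\rho_m(g-\gamma p_m),\qquad p_m=\tfrac m{m-1}\rho_m^{m-1}.$$
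This is the tumour model of [PQTV], with Dirichlet conditions, an added drift, and a growth rate affine in the pressure.

**Theorem 4.** *In the bounded case, let $(\rho_m,u_m)$ and $(\rho_\infty,p)$ be weak solutions for $P_m$ and $P_\infty$ with the same datum $0\le\rho_0\le1$. For large $m$,*
$$\sup_{t\le T}\|\rho_m(t)-\rho_\infty(t)\|_{H^{-1}(\Omega)}\le C\frac{\log m}m,$$
*uniformly in $\rho_0$ and in $\nu\in[0,1]$.*

**Proof.** Let $e=\min(u_m,\delta)$ and $\sigma=J(\hat\rho_m-\hat\rho_\infty)$. As in [PQTV], combine pressure and active motion into one potential:
$$q=\tilde P_m(\hat\rho_m)-\hat p+\nu(\hat\rho_m-\hat\rho_\infty).$$
Take $D=\Omega$, $\mathcal V=H_0^1(\Omega)$ and
$$\mathcal E_t(v,v')=\int A\nabla v\cdot\nabla v'+\gamma Jvv'.$$
By Lemma 3.2 and (3.5), $q$ is admissible for $\sigma$ with $\varepsilon=e^{dLT}\varepsilon_m$.

Subtract the two equations (3.2), and use $J(\hat u_m-\hat p)=Jq+J\hat e-\nu\sigma$. This gives the equation of Proposition 2.2 with
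$$f=(\hat g+\gamma\nu)\sigma+\operatorname{div}(A\nabla\hat e)-\gamma J\hat e-\frac\gamma{m-1}J\hat u_m.$$
Multiplication by the Lipschitz function $\hat g+\gamma\nu$ is bounded on $H^{-1}(\Omega)$. By Lemma 3.2, the other three terms have norm at most $C/m$ in $L^2(0,T;H^{-1}(\Omega))$.

Proposition 2.2 now gives $\|\sigma(t)\|_{H^{-1}(\Omega)}\le C\varepsilon_m$. Composition with $X_t$ is an isomorphism of $H_0^1(\Omega)$ with uniformly bounded norm, so the same bound holds for $\rho_m(t)-\rho_\infty(t)$. ∎

The example of Theorem 3(a), placed in a large ball, shows that this uniform rate is also optimal. We make no claim about growth rates that are nonlinear in the pressure, or about singular interaction kernels.
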